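\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\newtheorem*{mainthm}{Theorem 1.2}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\GL{{\rm GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On the vanishing of Hecke eigenvalues]{On the Vanishing of Hecke Eigenvalues:\\ a Short Proof of a Theorem of Walji}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walji showed that the Hecke eigenvalues of a cuspidal automorphic representation for GL(2) over a number field vanish on a set of upper Dirichlet density at most $3/4$, and he obtained the bound $8/9$ for essentially self-dual representations for GL(3). We deduce both bounds from one elementary inequality. The proof uses no symmetric fourth power, no estimate towards the Ramanujan conjecture, and no separate treatment of dihedral, tetrahedral or octahedral representations. It also lowers $8/9$ to $2/3$, which is best possible.
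\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$, and write $\mathcal A_0(n)$ for the set of unitary cuspidal automorphic representations of $\GL_n(\A_F)$. If $\pi\in\mathcal A_0(n)$ is unramified at a finite place $v$, of norm $q_v$, then its Satake parameters form a diagonal matrix $A_v(\pi)$, and its Hecke eigenvalue is $a_v(\pi)=\tr A_v(\pi)$. Our subject is the set
\[
Z(\pi)=\{v\mid a_v(\pi)=0\}.
\]
As in~\cite{Wa14}, the size of a set $Z$ of finite places is measured by its upper Dirichlet density
\[
\overline\delta(Z)=\limsup_{s\to1^+}\frac1{\ell(s)}\sum_{v\in Z}q_v^{-s},
\qquad \ell(s)=\log\frac1{s-1}.
\]

\begin{question}[Serre]\label{q}
Does every $\pi\in\mathcal A_0(n)$ satisfy $\overline\delta(Z(\pi))\le 1-1/n^2$?
\end{question}

The question goes back to Section 6 of~\cite{Se81}, where the corresponding bound is proved for $\ell$-adic representations. Walji~\cite[Theorem 1.2]{Wa14} gave a positive answer for $n=2$, and for $n=3$ when $\pi$ is \textit{essentially self-dual}, meaning that $\pi\simeq\widetilde\pi\otimes\chi$ for a Hecke character $\chi$. We give a simpler proof of his theorem, with a better constant in the second case.

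\begin{theorem}\label{main}
If $\pi\in\mathcal A_0(2)$, then $\overline\delta(Z(\pi))\le 3/4$. If $\pi\in\mathcal A_0(3)$ is essentially self-dual, then $\overline\delta(Z(\pi))\le 2/3$.
\end{theorem}

Walji's proof rests on the fourth moment of $|a_v(\pi)|$. For $n=2$ he computes it from the adjoint lift, analysing dihedral representations separately by means of the tensor product lift~\cite{Ra00}. For $n=3$, where $\pi$ is a twist of an adjoint lift $\Ad\tau$, he needs Kim's theorem on the automorphy of $\Sym^4\tau$~\cite{Ki03} and the criterion of Kim--Shahidi for its cuspidality~\cite{KS02b}. Tetrahedral and octahedral $\tau$ are then handled by a second argument, which uses the Ramanujan conjecture for these representations. The recent treatment by J\"a\"asaari~\cite{Ja26} of Maass forms of level one also goes through the fourth moment and~\cite{KS02b}.

We use the following inequality instead. It comes from the Rankin--Selberg orthogonality relations alone.

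\begin{theorem}\label{gen}
Let $\sigma_1,\dots,\sigma_r$ be pairwise non-isomorphic unitary cuspidal automorphic representations over $F$, of any degrees. Let $Z$ be a set of finite places such that
\[
a_v(\sigma_1)+\dots+a_v(\sigma_r)=0
\quad\text{and}\quad
|a_v(\sigma_1)|=1
\]
for all but finitely many $v\in Z$. Then $\overline\delta(Z)\le 1-1/r$.
\end{theorem}

The point is that $\sigma_1$ need not be a character. If $\pi=\Ad\tau$, then $a_v(\pi)=|a_v(\tau)|^2-1$, so $|a_v(\tau)|=1$ on $Z(\pi)$ and we can take $\sigma_1=\tau$. The vanishing sum then comes from the product $a_v(\tau)a_v(\pi)$, in which the highest symmetric power is the cube.

\begin{remark}
Besides Rankin--Selberg theory, we quote the adjoint lift, the symmetric cube lift, and the description of self-dual representations for GL(3). All three underlie the proof in~\cite{Wa14} as well, since the symmetric fourth power is constructed from the cube. We need no cuspidality criterion for either lift.
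\end{remark}

The same method gives a short proof of Walji's conditional bound for other absolute values~\cite[Theorem 1.3]{Wa14}, without his separate assumption on the size of the Satake parameters. We record it, although Theorem~\ref{main} does not depend on it. Here $L^T$ denotes an Euler product over the places outside a finite set $T$ that contains the infinite and the ramified places.

\begin{theorem}\label{abs}
Let $\pi\in\mathcal A_0(n)$, and suppose that $L^T(s,\pi\times\pi\times\overline\pi\times\overline\pi)$ converges absolutely for $s>1$ and has a pole of order $m$ at $s=1$. Then, for every $\gamma\ge0$ for which the denominator is non-zero,
\[
\overline\delta(\{v\mid |a_v(\pi)|=\gamma\})\le\frac{m-1}{m-2\gamma^2+\gamma^4}.
\]
\end{theorem}

Several ideas are borrowed. Using positivity to discard the higher prime powers, and bounding a density by the mean square of a combination of Hecke eigenvalues, are devices of Ramakrishnan~\cite{Ra97}; see also~\cite[Section 4]{KS02b}. When $\sigma_1$ is trivial, Theorem~\ref{gen} amounts to the Cauchy--Schwarz step of~\cite{Wa14}, and the square that we use appears in~\cite{Ja26}. So for GL(2) our only change of substance is a quicker count of multiplicities. For Maass forms of level one, Kumari, Sali and Walji~\cite[Theorem 1.1]{KSW26} show from the moments up to the sixth that $|a_p(\tau)|<1$ for an explicit positive proportion of primes, which also bounds the density of $Z(\Ad\tau)$ for those forms.

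Section~\ref{s2} contains the proofs of Theorems~\ref{gen} and~\ref{abs}. Section~\ref{s3} supplies the representations $\sigma_i$ for GL(2) and GL(3). Section~\ref{s4} gives examples where the bounds are attained, and Section~\ref{s5} concludes the proof of Theorem~\ref{main}.

\section{Proof of Theorems~\ref{gen} and~\ref{abs}}\label{s2}

Each argument below involves finitely many representations, and $T$ will be a finite set containing the infinite places and all places where one of them ramifies. To a representation $\sigma$ we attach the function
\[
t_\sigma(v,k)=\tr\big(A_v(\sigma)^k\big)\qquad(v\notin T,\ k\ge1).
\]
Thus $t_\sigma(v,1)=a_v(\sigma)$, and the trivial character gives the constant function $1$. For two functions of $(v,k)$, put
\[
\langle f,g\rangle=\lim_{s\to1^+}\frac1{\ell(s)}\sum_{v\notin T}\sum_{k\ge1}\frac{f(v,k)\overline{g(v,k)}}{k\,q_v^{ks}},
\]
whenever the series converges absolutely for $s>1$ and the limit exists.

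Let $\sigma,\sigma'$ be unitary and cuspidal. Unitarity gives $\overline{t_{\sigma'}}=t_{\widetilde\sigma'}$, so for $f=t_\sigma$ and $g=t_{\sigma'}$ the double series is $\log L^T(s,\sigma\times\widetilde\sigma')$. By Jacquet--Shalika~\cite{JS81} and Shahidi~\cite{Sh81}, it converges absolutely for $s>1$; moreover, at $s=1$ the $L$-function has a simple pole if $\sigma\simeq\sigma'$, and a finite non-zero limit otherwise. Hence
\begin{equation}\label{orth}
\langle t_\sigma,t_{\sigma'}\rangle=
\begin{cases}1&\text{if }\sigma\simeq\sigma',\\0&\text{otherwise.}\end{cases}
\end{equation}

All terms of the series defining $\langle f,f\rangle$ are non-negative. Keeping only those with $k=1$ and $v\in Z$, we see that
\begin{equation}\label{pos}
\overline\delta(Z)\le\langle f,f\rangle
\quad\text{if $|f(v,1)|=1$ for all but finitely many $v\in Z$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{gen}]
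The function $f=t_{\sigma_1}-\frac1r(t_{\sigma_1}+\dots+t_{\sigma_r})$ satisfies the condition in~\eqref{pos}, and by~\eqref{orth},
\[
\langle f,f\rangle=\Big(1-\frac1r\Big)^2+\frac{r-1}{r^2}=1-\frac1r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
The Euler factors are finite for $s>1$, so each Satake parameter $\alpha$ at $v\notin T$ has $|\alpha|^4\le q_v$. The logarithm of the product is therefore the series $\sum_{v,k}|t_\pi(v,k)|^4/(kq_v^{ks})$, and so $\langle|t_\pi|^2,|t_\pi|^2\rangle=m$. By~\eqref{orth}, the function $g=|t_\pi|^2-1$ has $\langle g,1\rangle=0$ and $\langle g,g\rangle=m-1$. Put
\[
D=(m-1)+(\gamma^2-1)^2,\qquad f=\frac{(m-1)+(\gamma^2-1)g}{D}.
\]
Then $f(v,1)=1$ when $|a_v(\pi)|=\gamma$, and $\langle f,f\rangle=(m-1)/D$. Now apply~\eqref{pos}.
\end{proof}

\section{Decompositions for GL(2) and GL(3)}\label{s3}

We use the two lifts in the following form.

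\begin{thm}[Gelbart--Jacquet~\cite{GJ78}; Kim--Shahidi~\cite{KS02a}]
Let $\tau\in\mathcal A_0(2)$, with central character $\omega$. Then $\Ad\tau=\Sym^2\tau\otimes\omega^{-1}$ and $A^3\tau=\Sym^3\tau\otimes\omega^{-1}$ are isobaric sums of unitary cuspidal automorphic representations. If $\tau$ has Satake parameters $\{\alpha,\beta\}$ at $v\notin T$, then theirs are, respectively,
\[
\{\alpha/\beta,\ 1,\ \beta/\alpha\}\quad\text{and}\quad\{\alpha^2/\beta,\ \alpha,\ \beta,\ \beta^2/\alpha\}.
\]
\end{thm}

(For the unitarity of the summands, see also~\cite[Lemma 3.1.1]{Ra09}.) Since $t_\tau(v,k)=\alpha^k+\beta^k$ has complex conjugate $\alpha^{-k}+\beta^{-k}$, multiplying out gives
\begin{align}
|t_\tau|^2&=1+t_{\Ad\tau},\label{id2}\\
t_\tau\,t_{\Ad\tau}&=t_\tau+t_{A^3\tau}.\label{id3}
\end{align}
Each right-hand side has the form $u=t_{\sigma_1}+\dots+t_{\sigma_r}$, with the $\sigma_i$ unitary and cuspidal. It remains to bound $r$ and to check that no summand is repeated. By~\eqref{orth}, the number of times that $\sigma$ occurs is $\langle u,t_\sigma\rangle$.

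\subsection{Representations for GL(2)}

\begin{lemma}\label{l2}
Let $\pi\in\mathcal A_0(2)$. Then $|t_\pi|^2=t_{\sigma_1}+\dots+t_{\sigma_r}$, where $\sigma_1$ is the trivial character, $r\le4$, and the $\sigma_i$ are pairwise non-isomorphic unitary cuspidal representations.
\end{lemma}

\begin{proof}
Apply~\eqref{id2} to $\pi$, and let $\sigma_2,\dots,\sigma_r$ be the summands of $\Ad\pi$. Their degrees add up to $3$, so $r\le4$ and only a Hecke character could be repeated. But a character $\chi$ occurs
\[
\langle|t_\pi|^2,t_\chi\rangle=\langle t_\pi,t_{\pi\otimes\chi}\rangle\le1
\]
times.
\end{proof}

\subsection{Adjoint lifts to GL(3)}

\begin{lemma}\label{l3}
Let $\tau\in\mathcal A_0(2)$. Suppose that $\pi=\Ad\tau$ is cuspidal and that $Z(\pi)$ is infinite. Then $t_\tau t_\pi=t_{\sigma_1}+\dots+t_{\sigma_r}$, where $\sigma_1=\tau$, $r\le3$, and the $\sigma_i$ are pairwise non-isomorphic unitary cuspidal representations.
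\end{lemma}

\begin{proof}
Use~\eqref{id3}, and let $\sigma_2,\dots,\sigma_r$ be the summands of $A^3\tau$. By~\eqref{id2}, the function $t_\pi=|t_\tau|^2-1$ is real. So for a unitary Hecke character $\chi$ we have
\[
\langle t_\tau t_\pi,t_\chi\rangle=\langle t_\tau,t_{\pi\otimes\chi}\rangle=0,
\qquad
\langle t_\tau t_\pi,t_\tau\rangle=\langle t_\pi,1+t_\pi\rangle=1.
\]
Thus no summand has degree one, which forces $r\le3$, and $\tau$ occurs only once.

The only repetition still possible is $A^3\tau\simeq\sigma_2\boxplus\sigma_2$, in which case every Satake parameter of $A^3\tau$ would be repeated. Choose $v\in Z(\pi)$ outside $T$. There $\rho=\alpha/\beta$ satisfies $\rho+1+\rho^{-1}=0$, so it is a primitive cube root of unity. The parameters of $A^3\tau$ at $v$ are then $\beta\rho^2,\beta\rho,\beta,\beta\rho^2$, and $\beta$ is not repeated.
\end{proof}

\section{Examples}\label{s4}

Both constants in Theorem~\ref{main} are attained. The first example below is the one used in~\cite{Wa14}, following~\cite{Se81}.

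Take a Galois extension of $F$ whose group is the quaternion group of order $8$, or the alternating group $A_4$. The first group has an irreducible character of degree $2$ that vanishes on six of its eight elements. The second has a real irreducible character of degree $3$ that vanishes on eight of its twelve elements. Each is induced from a linear character of a normal subgroup of prime index, so by cyclic automorphic induction~\cite[Chapter 3, Section 6]{AC89} it corresponds to a unitary cuspidal representation $\pi$. In the second case $\pi$ is self-dual, because the character is real. By the Chebotarev density theorem, $Z(\pi)$ has density $3/4$ or $2/3$, respectively.

In particular, the value $8/9$ in Question~\ref{q} is never attained by an essentially self-dual representation for GL(3).

\section{Proof of Theorem~\ref{main}}\label{s5}

The last ingredient is the following known description; a proof is given by Ramakrishnan in~\cite{Ra14}.

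\begin{thm}
Every self-dual cuspidal automorphic representation of $\GL_3(\A_F)$ is a character twist of $\Ad\tau$ for some cuspidal automorphic representation $\tau$ of $\GL_2(\A_F)$.
\end{thm}

Twisting $\tau$ does not change $\Ad\tau$, so $\tau$ may be taken unitary.

\begin{mainthm}
If $\pi\in\mathcal A_0(2)$, then $\overline\delta(Z(\pi))\le 3/4$. If $\pi\in\mathcal A_0(3)$ is essentially self-dual, then $\overline\delta(Z(\pi))\le 2/3$.
\end{mainthm}

\begin{proof}
For $\pi\in\mathcal A_0(2)$, take the $\sigma_i$ from Lemma~\ref{l2}. At each $v\in Z(\pi)$ outside $T$ we have $\sum_i a_v(\sigma_i)=|a_v(\pi)|^2=0$ and $a_v(\sigma_1)=1$. Theorem~\ref{gen} gives $\overline\delta(Z(\pi))\le1-1/r\le3/4$.

Now let $\pi\in\mathcal A_0(3)$ satisfy $\pi\simeq\widetilde\pi\otimes\chi$. Its central character satisfies $\omega_\pi^2=\chi^3$. Hence $\eta=\omega_\pi\chi^{-1}$ is a square root of $\chi$, and $\pi\otimes\eta^{-1}$ is self-dual. A twist changes $Z(\pi)$ at only finitely many places, so we may assume that $\pi=\Ad\tau$ with $\tau\in\mathcal A_0(2)$. We may also assume that $Z(\pi)$ is infinite. Take the $\sigma_i$ from Lemma~\ref{l3}. At each $v\in Z(\pi)$ outside $T$,
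\[
\sum_i a_v(\sigma_i)=a_v(\tau)a_v(\pi)=0
\quad\text{and}\quad
|a_v(\sigma_1)|^2=1+a_v(\pi)=1.
\]
Theorem~\ref{gen} gives $\overline\delta(Z(\pi))\le1-1/r\le2/3$.
\end{proof}

\begin{remark}
When $\Sym^3\tau$ is cuspidal we have $r=2$, and the proof gives $\overline\delta(Z(\Ad\tau))\le1/2$. The bound in~\cite{Wa14} is $2/3$, under the stronger assumption that $\tau$ is not of solvable polyhedral type.
\end{remark}

\end{document}
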